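\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\def\D{{\mathcal D}}
\def\A{{\mathcal A}}
\def\Div{\operatorname{div}}
\begin{document}
\title[The Gon\c{c}alves--Uhlenbeck theorem]{A direct proof of the
Gon\c{c}alves--Uhlenbeck theorem on constant mean curvature surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Since the work of H.~Hopf, a surface of constant mean curvature $c$ in a
3-manifold of constant curvature $k$ has been described by a conformal metric
and a holomorphic quadratic differential, tied together by the Gauss equation.
On a closed surface the differential is a poor parameter. Already for minimal
surfaces in hyperbolic 3-manifolds, it may belong to several solutions or to
none \cite{U}, \cite{H-L}. Gon\c{c}alves and Uhlenbeck \cite{G-U} proposed
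prescribing the cohomology class of the dual Beltrami differential instead.
Their theorem says that when $k+c^2<0$, each class belongs to exactly one
solution. This note gives a short proof of that theorem.

The argument in \cite{G-U} is a continuity method. It rests on the positivity
of the Hessian of a Donaldson functional at its critical points, and the
closedness step is left to the reader. Huang, Lucia and Tarantello
\cite{H-L-T} gave a complete proof, which also covers differentials of higher
degree. They construct convergent Palais--Smale sequences by Ekeland's
principle, show that all critical points are strict local minima in a suitable
Banach space, and exclude a second critical point by a mountain pass argument.
One can also rescale to the case of minimal surfaces and appeal to the
existence and uniqueness theorem for Hitchin's equations \cite{Hi}. For this
route see Loftin and McIntosh \cite{L-M}, who attribute the resulting
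description of the moduli space to Alessandrini and Li.

We prove uniqueness by writing two solutions in the geometric mean of their
metrics. Three integrations by parts and the inequality $2ab\le a^2+b^2$ then
show that they coincide. We prove existence by minimizing the functional of
\cite{G-U}, with the cohomology class prescribed through its pairings with
holomorphic quadratic differentials. These constraints pass to weak limits, so
any minimizing sequence will do, and no estimate for a
$\bar\partial$-potential is needed. The proof uses no second variation,
continuation, minimax argument or Higgs bundle theory. Apart from
uniformization and linear elliptic theory, it quotes only Serre duality and
Trudinger's inequality.

The uniqueness calculation has two ancestors. It is a finite-difference version
of the Hessian calculation in \cite{G-U}, which already combines the Codazzi
equation with Bochner's formula. Its multiplier was suggested by Donaldson's
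method of comparing two Hermitian--Einstein metrics through the trace of their
quotient \cite{D}, and it is remarked in \cite{G-U} that convexity arguments
from gauge theory should apply to this problem. The use of Trudinger's
inequality to preserve an exponential constraint in the limit is familiar from
Kazdan and Warner \cite{K-W}.

\section{The minimization problem}

Let $X$ be a closed connected Riemann surface of genus at least two, with local
coordinate $z=x+iy$. Put $\lambda=k+c^2$ and $t=-\lambda/4$, and assume that
$\lambda<0$. We use the same letter for a tensor and for its local
coefficient. The problem is set up as follows.

1.
The unknowns are a smooth metric $h=e^{2\varphi}|dz|^2$ and a smooth quadratic
differential $\alpha\,dz^2$. The second fundamental form is
$\alpha\,dz^2+ch+\bar\alpha\,d\bar z^2$, with principal curvatures
$c\pm2e^{-2\varphi}|\alpha|$.

2.
The Gauss--Codazzi equations say that $\alpha$ is holomorphic and that
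$$K(h)=\lambda-4e^{-4\varphi}|\alpha|^2 .$$
The last term is written $2|\alpha|^2$ in \cite{G-U}, with the norm taken in
$h$. A different normalization of that norm only multiplies $\alpha$ by a
constant.

3.
The dual of $\alpha$ is the Beltrami differential
$\beta=e^{-2\varphi}\bar\alpha$. It is a $(0,1)$-form with values in
$T^{1,0}X$, so $|\beta|$ is a function on $X$. Since
$K(h)=-4e^{-2\varphi}\varphi_{z\bar z}$, the equations become
\begin{align}
(e^{2\varphi}\beta)_z&=0,\label{codazzi}\\
\varphi_{z\bar z}&=e^{2\varphi}(t+|\beta|^2).\label{gauss}
\end{align}

4.
The class of a solution is $[\beta]=\{\beta+\bar\partial f\}$, where $f$ runs
over the smooth sections of $T^{1,0}X$. Lowering an index with a fixed base
metric turns this into the $(0,2)$ cohomology class of \cite{G-U}.

Given a base metric $g=\rho|dz|^2$, a real function $u$ and a section $f$ of
$T^{1,0}X$, we write $d\mu=\rho\,dx\,dy$ and
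$$|\partial u|^2=\rho^{-1}|u_z|^2,\qquad Lu=\rho^{-1}u_{z\bar z},\qquad
\Div f=\rho^{-1}(\rho f)_z .$$
These are functions on $X$, and $\iint\Div f\,d\mu=0$ by Stokes' theorem. All
integrals are over $X$.

We now state the two quoted results. A Beltrami differential pairs with a
quadratic differential by $\langle\beta,q\rangle=\iint\beta q\,dx\,dy$.
\emph{Serre duality} \cite{S} says that two smooth Beltrami differentials
$\beta$ and $\beta_0$ have the same class if and only if
\begin{equation}\label{class}
\langle\beta,q\rangle=\langle\beta_0,q\rangle
\quad\text{for all holomorphic quadratic differentials $q$.}
\end{equation}
\emph{Trudinger's inequality} \cite{T}, \cite{K-W}, in the form we need, says
that for each real $p$ the integral $\iint e^{pu}\,d\mu$ is bounded on bounded
subsets of $W^{1,2}(X)$. It follows that
\begin{equation}\label{compact}
u_n\rightharpoonup u\ \text{ in }W^{1,2}
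\quad\Longrightarrow\quad
e^{\pm u_n}\to e^{\pm u}\ \text{ in }L^2 .
\end{equation}
Indeed $|e^{\pm u_n}-e^{\pm u}|\le|u_n-u|\,(e^{\pm u_n}+e^{\pm u})$. The first
factor tends to zero in $L^4$ by Rellich's theorem, and the second is bounded
in $L^4$.

Fix a smooth Beltrami differential $\beta_0$, and let $g$ be the conformal
metric of constant curvature $\lambda$. For $h=e^{2u}g$, equation
\eqref{gauss} reads
\begin{equation}\label{gaussu}
Lu=t(e^{2u}-1)+e^{2u}|\beta|^2 .
\end{equation}
Let $\A$ be the set of pairs $(u,\beta)$ in which $u\in W^{1,2}(X)$ is real,
$\beta$ is a measurable Beltrami differential with $e^u\beta\in L^2$, and
\eqref{class} holds. The pairings make sense because
$\beta=e^{-u}(e^u\beta)\in L^1$. The Donaldson functional
$$\D(u,\beta)=\iint\Big[\,|\partial u|^2+t(e^{2u}-2u)+|e^u\beta|^2\Big]\,d\mu$$
is finite on $\A$.

\begin{prop}\label{prop:min}
If $(u,\beta)$ minimizes $\D$ on $\A$, then $(e^{2u}g,\beta)$ is a smooth
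solution of \eqref{codazzi}--\eqref{gauss}, and $[\beta]=[\beta_0]$.
\end{prop}

\begin{proof}
For a smooth section $f$ of $T^{1,0}X$ and $s\in\mathbb C$, the pair
$(u,\beta+s\bar\partial f)$ lies in $\A$. Minimality at $s=0$ gives
$$\iint \alpha f_{\bar z}\,dx\,dy=0,\qquad\text{where }
\alpha=\rho e^{2u}\bar\beta .$$
The quadratic differential $\alpha$ is integrable, since $e^u$ and $e^u\beta$
are in $L^2$. By Weyl's lemma it is holomorphic, which is \eqref{codazzi}.

For a smooth real function $w$ and $s\in\mathbb R$, the pair $(u+sw,\beta)$
also lies in $\A$. As $w$ is bounded, we may differentiate under the integral
sign at $s=0$, and we obtain \eqref{gaussu} in the weak sense. Its right side
equals
$$t(e^{2u}-1)+e^{-2u}\rho^{-2}|\alpha|^2 ,$$
and $\rho^{-2}|\alpha|^2$ is a smooth function on $X$. By Trudinger's
inequality $Lu\in L^2$. Hence $u\in W^{2,2}\subset C^{0,1/2}$, and repeated
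use of Schauder regularity shows that $u$ is smooth. Then
$\beta=\rho^{-1}e^{-2u}\bar\alpha$ is smooth too, and $[\beta]=[\beta_0]$ by
Serre duality.
\end{proof}

\section{Existence and uniqueness for $\lambda<0$}

We can now prove the theorem of Gon\c{c}alves and Uhlenbeck.

\begin{thm}\label{thm:main}
Let $X$ be a closed Riemann surface of genus at least two, and let
$\lambda=k+c^2<0$. Every class $[\beta_0]\in H^{0,1}(X,T^{1,0}X)$ is the class
of exactly one solution $(h,\alpha)$ of the Gauss--Codazzi equations on $X$.
\end{thm}

\begin{proof}
The set $\A$ contains $(0,\beta_0)$. Since $e^{2u}-2u\ge2|u|$, we have
$$\D(u,\beta)\ge\|\partial u\|_{L^2}^2+2t\|u\|_{L^1}+\|e^u\beta\|_{L^2}^2 .$$
Let $(u_n,\beta_n)$ be a minimizing sequence. Then $e^{u_n}\beta_n$ is bounded
in $L^2$, and $u_n$ is bounded in $W^{1,2}$ by Poincar\'e's inequality. Along a
subsequence, $u_n\rightharpoonup u$ in $W^{1,2}$ and
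$e^{u_n}\beta_n\rightharpoonup\xi$ in $L^2$. Put $\beta=e^{-u}\xi$. For every
holomorphic quadratic differential $q$, \eqref{compact} gives
$$\langle\beta_0,q\rangle=\langle e^{u_n}\beta_n,\,e^{-u_n}q\rangle
\longrightarrow\langle\xi,\,e^{-u}q\rangle=\langle\beta,q\rangle ,$$
so $(u,\beta)\in\A$. The middle term of $\D$ converges by \eqref{compact}, and
the other two are weakly lower semicontinuous. Thus $(u,\beta)$ is a minimizer,
and Proposition~\ref{prop:min} gives a solution in the class $[\beta_0]$.
Uniqueness is the content of the next theorem.
\end{proof}

\begin{thm}\label{thm:unique}
Let $(h_+,\beta_+)$ and $(h_-,\beta_-)$ solve \eqref{codazzi}--\eqref{gauss}
with the same $t>0$. If $\beta_+-\beta_-=\bar\partial f$ for a smooth section
$f$ of $T^{1,0}X$, then $h_+=h_-$ and $\beta_+=\beta_-$.
\end{thm}

\begin{proof}
Write $h_\pm=e^{2\varphi_\pm}|dz|^2$. We now take as base metric
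$g=\rho|dz|^2$ the geometric mean of $h_+$ and $h_-$. Thus
$$\log\rho=\varphi_++\varphi_-,\qquad v=\varphi_+-\varphi_-,\qquad
h_\pm=e^{\pm v}g,$$
where $v$ is a function on $X$. The equations for the two solutions are
\begin{align}
(\rho\beta_\pm)_z&=\mp v_z\,\rho\beta_\pm,\label{codpm}\\
(\varphi_\pm)_{z\bar z}&=\rho e^{\pm v}(t+|\beta_\pm|^2).\label{gausspm}
\end{align}
We compute
$$I=\iint|\beta_+-\beta_-|^2\,d\mu=\iint|f_{\bar z}|^2\,d\mu$$
in three ways.

\emph{The Codazzi equations.} By \eqref{codpm}, the section
$\bar f(\beta_+-\beta_-)$ of $T^{1,0}X$ has divergence
$|\beta_+-\beta_-|^2-\bar fv_z(\beta_++\beta_-)$. Hence
\begin{equation}\label{first}
I=\iint\bar fv_z(\beta_++\beta_-)\,d\mu .
\end{equation}

\emph{The sum of the Gauss equations.} Differentiating
$\Div f=f_z+(\log\rho)_zf$ gives
$$(\Div f)_{\bar z}=\rho^{-1}(\rho f_{\bar z})_z+(\log\rho)_{z\bar z}\,f .$$
We multiply by $\bar f$ and integrate by parts to get Bochner's formula
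$$I=\iint\Big[\,|\Div f|^2+(\log\rho)_{z\bar z}\,|f|^2\Big]\,d\mu .$$
Now $(\log\rho)_{z\bar z}$ is the sum of the two right sides in
\eqref{gausspm}. Dropping nonnegative terms, we find
\begin{equation}\label{second}
I\ge\iint\rho|f|^2\big(e^v|\beta_+|^2+e^{-v}|\beta_-|^2\big)\,d\mu .
\end{equation}

\emph{The difference of the Gauss equations.} By \eqref{gausspm},
$$Lv=t(e^v-e^{-v})+e^v|\beta_+|^2-e^{-v}|\beta_-|^2 .$$
We multiply by $e^v-e^{-v}$ and use the identity
$$(e^v-e^{-v})\big(e^v|\beta_+|^2-e^{-v}|\beta_-|^2\big)
=|e^v\beta_+-e^{-v}\beta_-|^2-|\beta_+-\beta_-|^2 ,$$
in which the cross terms on the right cancel. Integration by parts gives
\begin{equation}\label{third}
I=\iint(e^v+e^{-v})|\partial v|^2\,d\mu+R,
\end{equation}
where
$$R=\iint\Big[\,t(e^v-e^{-v})^2+|e^v\beta_+-e^{-v}\beta_-|^2\Big]\,d\mu .$$

To compare the three, note that at each point
$$2|\bar fv_z\beta_\pm|\le
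e^{\pm v}\rho|f|^2|\beta_\pm|^2+e^{\mp v}|\partial v|^2 .$$
Add these two inequalities and integrate. By \eqref{first}, \eqref{second} and
\eqref{third}, the result is
$$2I\le I+(I-R).$$
So $R=0$, and since $t>0$ this forces $v=0$. Then \eqref{first} gives $I=0$.
\end{proof}

For $\lambda=0$ the same calculation still gives $R=0$. As
$\bar\alpha_\pm=\rho e^{\pm v}\beta_\pm$, two solutions in one class then have
the same Hopf differential.

\end{document}
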